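\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem*{Convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\pT}[1]{{}^{1/2}\T^{#1}}
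\newcommand{\DX}{\mathrm{D}^{\mathrm{b}}_{\R\text{-}\mathrm{c}}(A_X)}
\newcommand{\pDX}[1]{{}^{1/2}\mathrm{D}^{#1}_{\R\text{-}\mathrm{c}}(A_X)}
\newcommand{\rhom}{\mathrm{R}\mathscr{H}\mspace{-3mu}om}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\tone}{\xrightarrow{\;+1\;}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Self-dual t-structure without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Kashiwara's theorem on the self-dual t-structure for
$\R$-constructible sheaves over a regular ring. The proof uses only the
standard truncations and one inequality for the dual of a sheaf.
\end{abstract}

\maketitle

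\section*{Introduction}

Let $X$ be a subanalytic space, $A$ a Noetherian regular ring, and $\DX$ the
bounded derived category of $\R$-constructible sheaves of $A$-modules on $X$.
Kashiwara \cite{K16} showed that this category has a t-structure which is
self-dual for the Verdier duality $\D_X=\rhom_A(\,\cdot\,,\omega_X)$, once
t-structures are indexed by real numbers in the manner of Bridgeland
\cite{B07}. The purpose of this note is to give a short proof.

Here is the statement. For a finitely generated $A$-module $M$, let
$\codim M$ be the least height of a prime in $\Supp M$. For an
$\R$-constructible sheaf $F$, put
\begin{equation}\label{eq:delta}
\delta(F)=\sup_{m\ge0}\bigl(\dim\{x\in X\mid \codim F_x=m\}-m\bigr);
\end{equation}
this is the number $\operatorname{mod\text{-}dim}(F)$ of \cite{K16}.
For $c\in\R$, put
\begin{equation}\label{eq:def}
\begin{aligned}
\pDX{\le c}&=\{K\in\DX\mid \delta(H^iK)\le 2(c-i)\text{ for all }i\in\Z\},\\
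\pDX{\ge c}&=\{K\in\DX\mid \D_XK\in\pDX{\le -c}\}.
\end{aligned}
\end{equation}

\begin{maintheorem}[{\cite[Theorem 5.5]{K16}}]
Suppose that $A$ has finite Krull dimension or that $X$ is compact. Then the
families \eqref{eq:def} form a generalized t-structure on $\DX$
\textup{(}Definition~\ref{def:t}\textup{)}.
\end{maintheorem}

The hypothesis loses nothing. It holds exactly when $\D_X$ preserves bounded
constructible complexes (Proposition~\ref{prop:infinite}), so it is implicit
in the statement of \cite{K16}.

The proof in \cite{K16} has two layers. The case of a point is first deduced
from the theory of coherent t-structures in \cite{K04}. Then a good
stratification is chosen and the conditions \eqref{eq:def} are translated into
conditions on stalks and costalks. Orthogonality follows by induction on the
strata. Truncations are patched together on each stratum by a homotopy colimit,
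and finally glued across the strata as in \cite{BBD}. Over a field one can
instead appeal to the classical perverse t-structures (\cite[\S10.2]{KS90},
\cite[\S1]{DK19}), which are themselves obtained by gluing.

We need none of these steps. The function $\delta$ measures the space and the
ring together, and everything follows from the inequality
\begin{equation}\label{eq:key}
\delta\bigl(H^j(\D_XF)\bigr)\le -j\le\delta(F)
\qquad\text{whenever }H^j(\D_XF)\ne0,
\end{equation}
which is checked on a simplex. The right half gives orthogonality, because
$\Hom(K,\D_XL)$ is symmetric in $K$ and $L$. For the truncation triangles, we
apply a standard truncation, dualize, and apply a standard truncation again. By
\eqref{eq:key} this lowers $\delta$, and we conclude by induction.

The idea of letting a standard truncation and its dual stand in for the
functors $j_!$ and $j_*$ comes from the construction of perverse coherent
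sheaves by Arinkin and Bezrukavnikov \cite[\S3]{AB10}, a result also known to
Deligne. There it is combined with Noetherian induction on closed subschemes.
Bondal \cite{Bo13} also obtains perverse coherent t-structures from the
standard t-structure and its dual. Inequalities like \eqref{eq:key} are
familiar from the Auslander condition \cite{YZ99}, and Xu \cite{Xu26} uses a
duality together with a dimension filtration to formulate Serre's conditions in
triangulated categories. Our contribution is to show that \eqref{eq:key}
suffices for all the axioms, so that constructible sheaves over $A$ can be
treated in one step.

\medskip
Section~\ref{sec:t} fixes the terminology. Section~\ref{sec:formal} constructs
a self-dual t-structure from an abstract form of \eqref{eq:key}. The inequality
is proved for modules in Section~\ref{sec:coh} and for constructible sheaves in
Section~\ref{sec:real}, which completes the proof when $\dim A<\infty$.
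Section~\ref{sec:infinite} deals with rings of infinite dimension.

\begin{Convention}
As in \cite{K16}, a subanalytic space is Hausdorff, locally compact, countable
at infinity and finite-dimensional. We regard $\DX$, as usual, as the full
subcategory of $\mathrm{D}^{\mathrm b}(A_X)$ of complexes with
$\R$-constructible cohomology. We set $\dim\emptyset=-\infty$ and
$\codim 0=+\infty$.
\end{Convention}

\section{Generalized t-structure}\label{sec:t}

Let $\T$ be a triangulated category.

\begin{definition}[{\cite[Definition 1.2]{K16}, cf.\ \cite{B07}}]\label{def:t}
Given strictly full subcategories $\T^{\le c}$ and $\T^{\ge c}$ $(c\in\R)$,
write $\T^{<c}=\bigcup_{b<c}\T^{\le b}$ and $\T^{>c}=\bigcup_{b>c}\T^{\ge b}$.
They form a \emph{generalized t-structure} if, for every $c\in\R$,
\begin{enumerate}[{\rm(a)}]
\item $\T^{\le c}=\bigcap_{b>c}\T^{\le b}$ and
$\T^{\ge c}=\bigcap_{b<c}\T^{\ge b}$,
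\item $\T^{\le c+1}=\T^{\le c}[-1]$ and $\T^{\ge c+1}=\T^{\ge c}[-1]$,
\item $\Hom(K,L)=0$ for $K\in\T^{<c}$ and $L\in\T^{>c}$,
\item $\T=\T^{\le c}*\T^{>c}=\T^{<c}*\T^{\ge c}$.
\end{enumerate}
\end{definition}

Here $\mathcal A*\mathcal B$ is the class of objects $K$ that fit in a
distinguished triangle $K'\to K\to K''\tone$ with $K'\in\mathcal A$ and
$K''\in\mathcal B$. The operation $*$ is associative by the octahedral axiom
\cite[1.3.10]{BBD}. We call $K$ an \emph{iterated extension} of
$K_1,\dots,K_n$ if it lies in $\{K_1\}*\dots*\{K_n\}$ for some ordering of
these objects. A t-structure in the sense of \cite{BBD} will be called
\emph{classical}.

\section{T-structure associated with a dimension function}\label{sec:formal}

Let $\T$ be a triangulated category with a bounded classical t-structure, with
heart $\cC$ and cohomology functors $H^i$. Every $K\in\T$ is then an iterated
extension of its nonzero objects $(H^iK)[-i]$. For $r\in\R\setminus\Z$, we
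denote by
\[
\tau^{<r}K\to K\to\tau^{>r}K\tone
\]
the truncation triangle separating the degrees $i<r$ from the degrees $i>r$.

Let $\D$ be a contravariant triangulated functor from $\T$ to itself with
$\D\circ\D\simeq\mathrm{id}$. It is an anti-equivalence, and hence
\begin{equation}\label{eq:sym}
\Hom(K,\D L)\simeq\Hom(L,\D K)\qquad(K,L\in\T).
\end{equation}

\begin{definition}\label{def:dim}
A \emph{dimension function} assigns to each $F\in\cC$ an element $\delta(F)$ of
$\Z\cup\{-\infty\}$ in such a way that
\begin{enumerate}[{\rm(D1)}]
\item $\delta(0)=-\infty$, and $\delta(F)\le\max\{\delta(F'),\delta(F'')\}$ for
every exact sequence $F'\to F\to F''$,
\item if $F\in\cC$ and $H^j(\D F)\ne0$, then
$\delta(H^j(\D F))\le-j\le\delta(F)$,
\item there is an integer $d_0$ such that $\delta(F)\ge d_0$ for all $F\ne0$.
\end{enumerate}
\end{definition}

Fix such a function. For $K\in\T$, put
\[
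\delta(K)=\max_i\delta(H^iK),\qquad
\nu(K)=\max_i\bigl(i+\tfrac12\delta(H^iK)\bigr)\in\tfrac12\Z\cup\{-\infty\},
\]
and for $c\in\R$ put
\[
\pT{\le c}=\{K\mid\nu(K)\le c\},\qquad
\pT{\ge c}=\{K\mid\nu(\D K)\le -c\}.
\]

\begin{theorem}\label{th:formal}
The families $(\pT{\le c})_{c\in\R}$ and $(\pT{\ge c})_{c\in\R}$ form a
generalized t-structure on $\T$, and $\D$ exchanges $\pT{\le c}$ and
$\pT{\ge-c}$.
\end{theorem}

The last assertion and axioms (a) and (b) are immediate from the definitions.
So are the equalities
\[
\pT{<c}=\{K\mid\nu(K)<c\},\qquad \pT{>c}=\{K\mid\nu(\D K)<-c\}.
\]
The next lemma is axiom (c).

\begin{lemma}\label{lem:orth}
If $\nu(K)+\nu(L)<0$, then $\Hom(K,\D L)=0$.
\end{lemma}

\begin{proof}
Writing $K$ and $L$ as iterated extensions of their cohomology objects, we may
assume that $K=F[-i]$ and $L=G[-j]$ with $F,G\in\cC$ nonzero. By
\eqref{eq:sym} we may also assume that $\delta(G)\le\delta(F)$. Then
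\[
i+j+\delta(G)\le\nu(K)+\nu(L)<0.
\]
By (D2), the cohomology of $\D L=(\D G)[j]$ lies in degrees
$\ge-\delta(G)-j>i$. Hence there is no nonzero morphism from $F[-i]$ to $\D L$.
\end{proof}

We turn to axiom (d). By (D1) and the long exact sequence of cohomology,
$\pT{<c}$ is stable under extensions. For the same reason:
\begin{equation}\label{eq:dev}
\parbox{0.85\textwidth}{if $K$ is an iterated extension of $K_1,\dots,K_n$ and
$H^jK\ne0$, then for some $m$ we have $H^jK_m\ne0$ and
$\delta(H^jK)\le\delta(H^jK_m)$.}
\end{equation}

\begin{lemma}\label{lem:split}
If $c\notin\frac12\Z$, then $\T=\pT{<c}*\pT{>c}$.
\end{lemma}

\begin{proof}
Put $\cS_c=\pT{<c}*\pT{>c}$. We use two observations.
\begin{enumerate}[{\rm(i)}]
\item $K\in\cS_c$ if and only if $\D K\in\cS_{-c}$.
\item If $d\in\Z$, $\delta(K)\le d$ and $\tau^{>c-d/2}K\in\cS_c$, then
$K\in\cS_c$.
\end{enumerate}
For (i), dualize the triangle. For (ii), note that $\nu(\tau^{<c-d/2}K)<c$, so
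that $K$ belongs to $\pT{<c}*\pT{<c}*\pT{>c}=\cS_c$.

We prove that $K\in\cS_c$ for all $c\notin\frac12\Z$ by induction on
$\delta(K)$, which is legitimate by (D3). The case $K=0$ is trivial. Otherwise
put
\[
d=\delta(K),\qquad L=\tau^{>c-d/2}K,\qquad N=\tau^{>-c-d/2}\D L.
\]
The object $\D L$ is an iterated extension of the objects $(\D H^iK)[i]$ with
$i>c-d/2$. Hence, if $H^j(\D L)\ne0$, then \eqref{eq:dev} and (D2) give an
integer $i>c-d/2$ such that
\[
\delta\bigl(H^j(\D L)\bigr)\le\delta\bigl(H^{i+j}(\D H^iK)\bigr)
\le-i-j\le\delta(H^iK)\le d .
\]
Thus $\delta(\D L)\le d$. Moreover $-i-j<d$ when $j>-c-d/2$, and therefore
$\delta(N)<d$. By induction $N\in\cS_{-c}$. Now (ii) gives $\D L\in\cS_{-c}$,
then (i) gives $L\in\cS_c$, and (ii) gives $K\in\cS_c$.
\end{proof}

Finally let $c\in\R$ be arbitrary, and choose $\varepsilon>0$ such that
$[c-\varepsilon,c+\varepsilon]\setminus\{c\}$ does not meet $\frac12\Z$. Since
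$\nu$ takes values in $\frac12\Z\cup\{-\infty\}$, Lemma~\ref{lem:split} at
$c+\varepsilon$ reads $\T=\pT{\le c}*\pT{>c}$, and at $c-\varepsilon$ it reads
$\T=\pT{<c}*\pT{\ge c}$. Theorem~\ref{th:formal} is proved.

\section{Self-dual t-structure: coherent case}\label{sec:coh}

The following standard fact is all the commutative algebra behind
\eqref{eq:key}.

\begin{lemma}\label{lem:ext}
Let $A$ be a Noetherian regular ring and $M$ a finitely generated $A$-module.
If $E=\Ext^n_A(M,A)$ is nonzero, then $\codim M\le n\le\codim E$.
\end{lemma}

\begin{proof}
The least $n$ with $\Ext^n_A(M,A)\ne0$ is the grade of the annihilator of $M$.
This grade equals the height, because $A$ is Cohen--Macaulay
\cite[1.2.10, 2.1.4]{BH}. This gives the first inequality. If $\p\in\Supp E$,
then $\Ext^n_{A_\p}(M_\p,A_\p)\ne0$. The regular local ring $A_\p$ has global
dimension $\hgt\p$ \cite[1.3.3, 2.2.7]{BH}, so $n\le\hgt\p$.
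\end{proof}

The coherent t-structure of \cite[\S4]{K16} follows at once, although we shall
not need it.

\begin{corollary}
Let $Y$ be a Noetherian regular scheme of finite dimension. On
$\mathrm{D}^{\mathrm b}_{\mathrm{coh}}(\sO_Y)$, with the duality
$\rhom(\,\cdot\,,\sO_Y)$, the function $\delta(F)=-\codim\Supp F$ is a
dimension function. It therefore defines a self-dual generalized t-structure.
\end{corollary}

\begin{proof}
Conditions (D1) and (D3) are clear, and (D2) is Lemma~\ref{lem:ext} on affine
open subsets.
\end{proof}

\section{Self-dual t-structure: real case}\label{sec:real}

In this section $X$ is a subanalytic space and $A$ is a Noetherian regular ring
of finite Krull dimension, hence of finite global dimension.

\subsection{Duality on a simplex}
We use two basic facts on constructible sheaves. They are stated in \cite{KS90}
for real analytic manifolds, and they carry over to $X$ because $X$ is locally
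a closed subanalytic subset of such a manifold.

\begin{itemize}
\item \emph{Biduality} \cite[Propositions 3.4.3 and 8.4.9]{KS90}. The functor
$\D_X$ preserves $\DX$, and $K\to\D_X\D_XK$ is an isomorphism for $K\in\DX$.
\item \emph{Triangulation} \cite[Proposition 8.2.5]{KS90}. Given finitely many
$\R$-constructible sheaves, each point of $X$ has an open neighborhood $U$ with
a locally finite triangulation whose open simplices are subanalytic
submanifolds on which these sheaves are constant.
\end{itemize}

For a complex $M$ of $A$-modules and a locally closed subset $Z$, we write
$M_Z$ for the constant complex on $Z$ extended by zero.

\begin{lemma}\label{lem:simplex}
Let $\sigma$ be an open $k$-simplex of such a triangulation of $U$, and $M$ a
finitely generated $A$-module. Then
\[
\D_U(M_\sigma)\simeq\RHom_A(M,A)_{\overline\sigma}\,[k].
\]
\end{lemma}

\begin{proof}
Let $\iota\colon\sigma\to U$ be the inclusion. Verdier duality
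\cite[Proposition 3.1.10]{KS90} gives
$\D_U\circ\iota_!\simeq\mathrm R\iota_*\circ\D_\sigma$. We have
$\omega_\sigma\simeq A_\sigma[k]$, and $M$ has a finite resolution by finitely
generated projective modules. So the dual on $\sigma$ of the constant sheaf $M$
is the constant complex $\RHom_A(M,A)[k]$. Each point of $\overline\sigma$ has
a basis of neighborhoods that meet $\sigma$ in convex sets. Hence
$\mathrm R\iota_*$ takes a constant complex on $\sigma$ to the same constant
complex on $\overline\sigma$.
\end{proof}

\subsection{Proof of the theorem}
We equip $\DX$ with its standard t-structure and the duality $\D_X$.

\begin{prop}\label{prop:key}
The function $\delta$ of \eqref{eq:delta} is a dimension function.
\end{prop}

\begin{proof}
Dimension is local, so $\delta(F)=\sup_V\delta(F|_V)$ when $V$ runs through an
open covering of $X$. If $F|_U$ is constant with stalk $M(\sigma)$ on each open
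simplex $\sigma$ of a triangulation of $U$, then
\begin{equation}\label{eq:deltaU}
\delta(F|_U)=\sup_\sigma\bigl(\dim\sigma-\codim M(\sigma)\bigr).
\end{equation}
For an exact sequence $F'\to F\to F''$ we have
$\Supp F_x\subset\Supp F'_x\cup\Supp F''_x$, so (D1) follows from
\eqref{eq:deltaU} for a common triangulation. If $F\ne0$, then
$-\dim A\le\delta(F)\le\dim X$, which gives (D3).

For (D2), take $U$ as above and an open set $V\subset U$ meeting only finitely
many simplices. Such sets $V$ cover $X$. The filtration by skeleta shows that,
on $V$, the sheaf $F$ is an iterated extension of the sheaves
$M(\sigma)_\sigma$. By Lemma~\ref{lem:simplex}, on $V$ the complex $\D_XF$ is
an iterated extension of the complexes
\[
\RHom_A(M(\sigma),A)_{\overline\sigma}\,[\dim\sigma].
\]
Suppose that $H^j(\D_XF)|_V\ne0$. By \eqref{eq:dev}, which uses only (D1),
there is a simplex $\sigma$, of dimension $k$ say, such that
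$E=\Ext_A^{j+k}(M(\sigma),A)$ is nonzero and
$\delta(H^j(\D_XF)|_V)\le\delta(E_{\overline\sigma}|_V)$. By
Lemma~\ref{lem:ext} and \eqref{eq:deltaU},
\[
\delta\bigl(H^j(\D_XF)|_V\bigr)\le k-\codim E\le-j
\le k-\codim M(\sigma)\le\delta(F).
\]
Taking the supremum over $V$, we obtain (D2).
\end{proof}

The condition $\nu(K)\le c$ means that $\delta(H^iK)\le2(c-i)$ for all $i$. So
the subcategories of Theorem~\ref{th:formal} are those of \eqref{eq:def}, and
we have proved the following.

\begin{theorem}\label{th:main}
The families $(\pDX{\le c})_{c\in\R}$ and $(\pDX{\ge c})_{c\in\R}$ form a
generalized t-structure on $\DX$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:formal} applies equally to any strictly full triangulated
subcategory of $\DX$ stable under $\D_X$ and the standard truncations. This
includes the $\C$-constructible complexes on a complex analytic space,
considered in \cite[\S6]{K16}.
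\end{remark}

\section{Rings of infinite dimension}\label{sec:infinite}

Let $A$ now be a Noetherian regular ring of infinite Krull dimension.

\begin{prop}\label{prop:infinite}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $X$ is compact, then biduality and Theorem~\ref{th:main} remain true.
\item If $X$ is not compact, then some $\R$-constructible sheaf on $X$ has an
unbounded dual.
\end{enumerate}
\end{prop}

\begin{proof}
(i) A finitely generated $A$-module still has finite projective dimension.
Indeed, the loci where its successive syzygies are locally free form an
increasing open covering of the quasi-compact space $\Spec A$. Verdier duality
holds over any ring \cite{Sp88}. Thus Lemma~\ref{lem:simplex} and the local
description of $\D_XF$ in the proof of Proposition~\ref{prop:key} remain valid.
Since $X$ is compact, they show that $\D_X$ preserves $\DX$.

The biduality isomorphism is a local matter. By skeleta and projective
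resolutions it reduces to the case $K=A_\sigma$ for an open $k$-simplex
$\sigma\subset U$. As $\overline\sigma$ is a closed ball, we have
$\D_U\D_UA_\sigma\simeq\D_U(A_{\overline\sigma}[k])\simeq A_\sigma$. So both
sides vanish off $\sigma$, and along $\sigma$ the morphism is the biduality
isomorphism of the constant sheaf on $\R^k$.

Conditions (D1) and (D2) are proved as before, and $\delta(F)\in\Z$ for
$F\ne0$. Beyond this, (D3) served only to end the induction in
Lemma~\ref{lem:split}. Iterating the step $(K,c)\mapsto(N,-c)$ of that proof
gives objects $K=K_0,K_1,\dots$ with $\delta(K_{n+1})<\delta(K_n)$ as long as
$K_n\ne0$. We must show that some $K_n$ vanishes. Put
\[
Z(K)=\bigcup_{i\in\Z,\;x\in X}\Supp (H^iK)_x\subset\Spec A .
\]
This set is closed, because only finitely many stalks occur up to isomorphism.
Truncation does not enlarge it. Neither does $\D_X$, by the local description
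of the dual. Hence the closed sets $Z(K_n)$ decrease, and so they stabilize. If
no $K_n$ vanished, some prime $\p$ would lie in all of them. Then
$\delta(K_n)\ge-\hgt\p$ for all $n$, a contradiction.

(ii) Choose a closed discrete set of distinct points $x_1,x_2,\dots$ and primes
$\p_n$ of height $h_n>2n$. The sheaf $F=\bigoplus_n(A/\p_n)_{\{x_n\}}$ is
$\R$-constructible, and
$H^{h_n}(\D_XF)_{x_n}=\Ext_A^{h_n}(A/\p_n,A)\ne0$ for every $n$.
\end{proof}

Allowing $\D_XK$ to be unbounded in \eqref{eq:def} would not rescue the
statement in case (ii).

\begin{example}
Let $X=\{1,2,\dots\}$ be discrete, and take $\p_n$ as above. Choose exact
sequences
\[
0\to M_n\to P_n^0\to\dots\to P_n^{n-1}\to A/\p_n\to0
\]
with $P_n^i$ free of finite rank. They give distinguished triangles
\[
(A/\p_n)[-n]\to M_n\to P_n^\bullet\tone .
\]
On a point we have $\nu\bigl((A/\p_n)[-n]\bigr)=n-h_n/2<0$ and
$\nu(\D_{\mathrm{pt}}P_n^\bullet)\le0$. So this is the decomposition of $M_n$
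into parts of degree $<0$ and $\ge0$, which is unique by orthogonality. If $F$
is the sheaf on $X$ with stalks $M_n$, its part of degree $<0$ would have
nonzero cohomology in every degree $n\ge1$. Hence axiom (d) fails in $\DX$.
\end{example}

\end{document}
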